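\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[An elementary proof of the strong maximum principle]{An elementary proof of the strong maximum principle for equations of the Monge-Amp\`ere type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jian and Tu that two distinct ordered generalized solutions of a Monge-Amp\`ere type equation cannot touch at a point where either one is strictly convex. The proof needs no regularity theory, no geometry of sections and no estimate of the singular set. It also gives the local form of the theorem for every non-negative locally integrable density.
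\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, two ordered solutions of a linear uniformly elliptic equation coincide as soon as they touch at an interior point. Consider the same question for convex generalized (Aleksandrov) solutions of
\begin{equation}\label{eq:model}
\det D^2u=\det D^2v=f(x)\ \text{ in }\Omega,\qquad 0<\lambda\le f\le\Lambda,
\end{equation}
where $\Omega\subset\R^n$ is open and connected and $\lambda,\Lambda$ are constants. Since $f$ is only measurable, even strictly convex solutions may fail to be $C^{1,1}$ \cite{W}, and Hopf's theorem does not apply to the linear equation satisfied by $u-v$.

We write $x_0\in\Sigma_u$ if $u$ is affine on a non-trivial segment containing $x_0$, possibly as an endpoint. The other points of $\Omega$ are the {\sl strictly convex points} of $u$. Jian and Tu answered the question as follows.

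\begin{Theorem}[{\cite[Theorem 1.2]{JT}}]\label{thm:model}
Let $u\ge v$ be generalized solutions of \eqref{eq:model}. Then either $u\equiv v$, or $\{u=v\}\subset\Sigma_u\cap\Sigma_v$.
\end{Theorem}

Their proof, the only one we know of, adapts Hopf's boundary point lemma. They touch the coincidence set from outside with a section of $v$, and build a barrier there from an affine deformation of $v$. This relies on Caffarelli's localization and $C^1$ regularity theorems \cite{C1,C2}, and on the engulfing property and volume estimates for sections \cite{CG}. The passage from a local conclusion to a global one relies on Mooney's theorem \cite{Mo} that $\mathcal H^{n-1}(\Sigma_u)=0$, which makes $\Omega\setminus\Sigma_u$ connected.

The proof given here uses none of these results, and no Harnack inequality. It consists of two independent steps.
\begin{enumerate}
\item {\sl If $u$ touches $v$ outside $\Sigma_u\cap\Sigma_v$, then $\{u=v\}$ has positive measure.} We slide planes under the graph of $u+s(u-v)$ and let $s\to\infty$.
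\item {\sl If $\{u=v\}$ has positive measure, then $u\equiv v$.} One integration by parts bounds the gradient of $\log(u-v+\epsilon)$ in $L^1_{loc}$, uniformly in $\epsilon$.
\end{enumerate}

Lower order terms cost one line in each step, so we work directly with
\begin{equation}\label{eq:general}
\det D^2u=f(x)\,H(x,u,\nabla u)\ \text{ in }\Omega,
\end{equation}
where we always assume that
\begin{equation}\label{eq:assumption}
0\le f\in L^1_{loc}(\Omega),\qquad H:\Omega\times\R\times\R^n\to(0,\infty)\text{ is locally Lipschitz}.
\end{equation}
The right-hand side treated in \cite{JT} is $f(x)F(x,u)/G(\nabla u,u^*\circ\nabla u)$, where $F$ and $G$ are positive and locally Lipschitz and $u^*$ is the Legendre transform. Since $u^*\circ\nabla u=x\cdot\nabla u-u$, it corresponds to $H(x,z,p)=F(x,z)/G(p,x\cdot p-z)$.

\begin{Definition}
A convex function $u$ is a generalized supersolution of \eqref{eq:general} if its Monge-Amp\`ere measure satisfies $\M u\le fH(x,u,\nabla u)\,dx$. It is a subsolution if the opposite inequality holds, and a solution if both hold.
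\end{Definition}

\begin{Theorem}\label{thm:main}
Let $u$ be a supersolution and $v$ a subsolution of \eqref{eq:general} with $u\ge v$, and assume that $0<\lambda\le f\le\Lambda$. Then either $u\equiv v$, or $\{u=v\}\subset\Sigma_u\cap\Sigma_v$.
\end{Theorem}

Theorem \ref{thm:model} follows by taking $H\equiv1$. Theorem \ref{thm:main} also contains \cite[Theorem 1.4]{JT}, where $u$ and $v$ are solutions, and \cite[Theorem 1.5]{JT}, where they are $C^1$ and strictly convex. The latter is the form that Jian and Tu apply to Minkowski problems.

For degenerate equations, the first step alone gives a local statement.

\begin{Theorem}\label{thm:degenerate}
Let $u$ be a supersolution and $v$ a subsolution of \eqref{eq:general} with $u\ge v$, and assume only \eqref{eq:assumption}. If $u(x_0)=v(x_0)$ and $x_0\notin\Sigma_u\cap\Sigma_v$, then $u\equiv v$ near $x_0$. Consequently, $u-v$ is either positive or identically zero on each connected component of $\Omega\setminus(\Sigma_u\cap\Sigma_v)$.
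\end{Theorem}

In \cite[Theorems 1.7 and 5.4]{JT} this is proved for solutions when $f$ is comparable to a sum of powers of absolute values of polynomials or, more generally, when $f\,dx$ is doubling and has a deformation property called EDT there. Both hypotheses can therefore be dropped. We do not revisit the results of \cite[Section 6]{JT} on the size of $\Sigma_u$, or their consequences.

The devices behind both steps are known in other settings. Guedj and Lu \cite[Proposition 2.8]{GL} use the envelope of $bu-(b-1)v$, with $b$ large, to prove a domination principle for the complex Monge-Amp\`ere operator, and \eqref{eq:ac} below is the real form of an inequality in their proof. Measuring the slopes of touching planes is the Aleksandrov-Bakelman-Pucci method, which also underlies the critical density estimate in \cite{CG}. The logarithmic estimate is Moser's \cite{M}. It was extended to non-uniformly elliptic equations by Trudinger \cite{T}, and we apply it to the zero set as Brezis and Ponce do in \cite{BP}; see \cite{Ma,RW} for related work on the linearized Monge-Amp\`ere equation. Our contribution is the observation that these devices work for two ordered convex functions with no information on their regularity, and that together they suffice.

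Section \ref{sec:prelim} lists the classical facts that we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:degenerate} in Section \ref{sec:degenerate}.

\section{Preliminaries}\label{sec:prelim}

All arguments take place in balls, so convexity is needed only on balls contained in $\Omega$. For a convex function $\varphi$, let $\partial\varphi(x)$ be the set of slopes of its supporting planes at $x$, and let $\M\varphi(E)=|\partial\varphi(E)|$ for Borel sets $E$. The graph of $\partial\varphi$ over a compact set is compact. If $\varphi\le\psi$ are convex and $\varphi(x)=\psi(x)$, then $\partial\varphi(x)\subset\partial\psi(x)$.

We use Minkowski's inequality for non-negative symmetric matrices,
\begin{equation}\label{eq:minkowski}
(\det(X+Y))^{1/n}\ge(\det X)^{1/n}+(\det Y)^{1/n},
\end{equation}
which shows that $\det^{1/n}$ is increasing and concave on such matrices. We also use two standard lemmas, valid for arbitrary convex functions.

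\begin{Lemma}[{\cite[Chapter 2]{F}}]\label{lem:measure}
If convex functions $\varphi_k$ converge locally uniformly to $\varphi$, then $\int\zeta\,d\M\varphi_k\to\int\zeta\,d\M\varphi$ for every continuous, compactly supported $\zeta$. Moreover, $\M(\varphi+\psi)\ge\M\varphi+\M\psi$ for convex $\varphi$ and $\psi$.
\end{Lemma}

\begin{Lemma}[{Aleksandrov; see \cite[Section 6.4]{EG}, \cite[Section 4]{Mc}}]\label{lem:aleksandrov}
A convex function $\varphi$ has a second order Taylor expansion at almost every point, with Hessian $D^2\varphi\ge0$. The absolutely continuous part of its distributional Hessian, a non-negative matrix-valued measure, is $D^2\varphi\,dx$. The absolutely continuous part of $\M\varphi$ is $\det D^2\varphi\,dx$.
\end{Lemma}

From now on $D^2$ denotes this pointwise Hessian, $u$ is a supersolution and $v\le u$ a subsolution of \eqref{eq:general}, and
\[
w=u-v\ge0,\qquad \Omega_0=\{x\in\Omega:\ w(x)=0\}.
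\]
The measure $\M u$ is absolutely continuous, and by Lemma \ref{lem:aleksandrov},
\begin{equation}\label{eq:pointwise}
\det D^2u\le fH(x,u,\nabla u),\qquad \det D^2v\ge fH(x,v,\nabla v)\qquad\text{a.e.}
\end{equation}
On a ball $B\subset\subset\Omega$, the arguments of $H$ in \eqref{eq:pointwise} stay in a compact set, on which $H$ and $H^{1/n}$ are Lipschitz and lie between positive constants. The positive constants $c$ and $C$ may depend on $u$, $v$, the equation and the objects fixed at the start of a proof, but never on the parameters $s$, $\delta$ and $\epsilon$.

\section{The Strong Maximum Principle for Non-Degenerate Equations}\label{sec:main}

\begin{Lemma}\label{lem:slopes}
Assume \eqref{eq:assumption}. Let $x_0\in\Omega_0\setminus(\Sigma_u\cap\Sigma_v)$ and $B=B_R(x_0)\subset\subset\Omega$. Then the compact set $Q=\partial v(\Omega_0\cap\overline B)$ contains a neighborhood of $\partial v(x_0)$.
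\end{Lemma}

\begin{proof}
Fix $p_0\in\partial v(x_0)$ and let $\ell(x)=v(x_0)+p_0\cdot(x-x_0)$, so that $\ell\le v\le u$ on $\overline B$. If $u(y)=\ell(y)$ for some $y\in\partial B$, then $u=v=\ell$ on $[x_0,y]$ by convexity, which is excluded. Hence there is $r>0$ such that $u-\ell>rR$ on $\partial B$. Let $P=B_r(p_0)$, and for $s>0$ define
\begin{gather*}
\Gamma=\sup\{L:\ L\text{ is affine},\ \nabla L\in P,\ L\le u+sw\text{ on }\overline B\},\\
E=\{x\in B:\ \Gamma(x)=u(x)+sw(x)\}.
\end{gather*}
The function $\Gamma$ is convex, its Lipschitz constant is at most $|p_0|+r$, and $\Gamma(x_0)\le u(x_0)$. For $p\in P$, the function $u+sw-\ell-(p-p_0)\cdot(x-x_0)$ vanishes at $x_0$ and is positive on $\partial B$, so it attains its minimum over $\overline B$ inside $B$. At that point a plane of slope $p$ touches $u+sw$ from below. Thus
\begin{equation}\label{eq:cover}
P\subset\partial\Gamma(E).
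\end{equation}

We now bound $\M\Gamma$ on $E$ independently of $s$. By definition,
\begin{equation}\label{eq:touch}
\Gamma+sv\le(1+s)u\ \text{ in }B,\quad\text{with equality on }E.
\end{equation}
Together with Lemma \ref{lem:measure}, this gives
\begin{equation}\label{eq:ac}
\M\Gamma\le\M(\Gamma+sv)\le(1+s)^n\M u\quad\text{on Borel subsets of }E.
\end{equation}
So the restriction of $\M\Gamma$ to $E$ is absolutely continuous, and by Lemma \ref{lem:aleksandrov} its density is $\det D^2\Gamma$. Let $E'\subset E$ be a Borel set of full measure on which $u,v,\Gamma$ have second order expansions and \eqref{eq:pointwise} holds. On $E'$, \eqref{eq:touch} yields
\[
sw=\Gamma-u\le C,\qquad s|\nabla w|=|\nabla\Gamma-\nabla u|\le C,\qquad D^2\Gamma+sD^2v\le(1+s)D^2u.
\]
Writing $h=H^{1/n}$, we deduce from \eqref{eq:minkowski} and \eqref{eq:pointwise} that, on $E'$,
\begin{align*}
(\det D^2\Gamma)^{1/n}&\le(1+s)(\det D^2u)^{1/n}-s(\det D^2v)^{1/n}\\
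&\le f^{1/n}\big[(1+s)h(x,u,\nabla u)-s\,h(x,v,\nabla v)\big]\\
&\le Cf^{1/n}\big[1+sw+s|\nabla w|\big]\le Cf^{1/n}.
\end{align*}

At a point of $E'\cap\Omega_0$ the function $w$ has a minimum, so $\nabla w=0$ and $\nabla\Gamma=\nabla u=\nabla v\in Q$. Also $|\partial\Gamma(E\setminus E')|=0$ by \eqref{eq:ac}. Therefore \eqref{eq:cover} gives
\[
|P\setminus Q|\le\M\Gamma(E'\setminus\Omega_0)\le C\int_{B\cap\{0<w\le C/s\}}f\,dx .
\]
The right-hand side tends to $0$ as $s\to\infty$. Since $P\setminus Q$ is open, it is empty.
\end{proof}

\begin{Lemma}\label{lem:log}
Assume in addition that $0<\lambda\le f\le\Lambda$. If $|\Omega_0|>0$, then $\Omega_0=\Omega$.
\end{Lemma}

\begin{proof}
Let $B$ be a ball whose concentric double satisfies $2B\subset\subset\Omega$, and suppose that $|\Omega_0\cap B|>0$. It suffices to show that $B\subset\Omega_0$, for then the interior of $\Omega_0$ is non-empty and relatively closed in the connected set $\Omega$. Fix $\eta\in C_c^\infty(2B)$ with $0\le\eta\le1$ and $\eta=1$ on $B$.

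Let $u_\delta,v_\delta,w_\delta$ be the convolutions of $u,v,w$ with a standard mollifier $\rho_\delta\ge0$, where $\delta$ is small. By Lemma \ref{lem:aleksandrov}, $D^2v_\delta\ge\rho_\delta*D^2v$. Hence \eqref{eq:pointwise} and Jensen's inequality for $\det^{1/n}$ give $\det D^2v_\delta\ge c$ in $2B$. Put
\[
X_t=tD^2u_\delta+(1-t)D^2v_\delta,\quad A=\int_0^1\operatorname{cof}X_t\,dt,\quad J=\det(I+D^2u_\delta+D^2v_\delta).
\]
The cofactor matrix of a Hessian is divergence free, so
\begin{equation}\label{eq:divergence}
\operatorname{div}(A\nabla w_\delta)=\det D^2u_\delta-\det D^2v_\delta .
\end{equation}
Let $0\le t<1$, and let $\mu_1,\dots,\mu_n>0$ be the eigenvalues of $X_t$. Those of $\operatorname{cof}X_t$ are $\prod_{j\ne i}\mu_j=\det X_t/\mu_i$. Since $\prod_j(1+\mu_j)\le J$ and $\det X_t\ge c(1-t)^n$, they lie between $c(1-t)^n/J$ and $J$. Moreover, $J$ is the Jacobian of the injective map $x+\nabla u_\delta+\nabla v_\delta$, which is bounded on $2B$ uniformly in $\delta$. Thus
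\begin{equation}\label{eq:ellipticity}
cJ^{-1}I\le A\le JI\ \text{ in }2B,\qquad \int_{2B}J\,dx\le C .
\end{equation}

For $\epsilon>0$ let $z_\delta=\log(1+w_\delta/\epsilon)$ and $z=\log(1+w/\epsilon)$. We multiply \eqref{eq:divergence} by $\eta^2/(w_\delta+\epsilon)$ and integrate by parts:
\begin{align*}
\int\frac{\eta^2(\det D^2u_\delta-\det D^2v_\delta)}{w_\delta+\epsilon}
&=\int\eta^2\langle A\nabla z_\delta,\nabla z_\delta\rangle-2\int\eta\langle A\nabla z_\delta,\nabla\eta\rangle\\
&\ge\frac12\int\eta^2\langle A\nabla z_\delta,\nabla z_\delta\rangle-2\int\langle A\nabla\eta,\nabla\eta\rangle\\
&\ge c\Big(\int\eta|\nabla z_\delta|\Big)^2-C .
\end{align*}
The last step uses \eqref{eq:ellipticity} and $\big(\int\eta|\nabla z_\delta|\big)^2\le\int_{2B}J\cdot\int\eta^2J^{-1}|\nabla z_\delta|^2$.

Let $\delta\to0$ with $\epsilon$ fixed. Then $u_\delta\to u$ and $v_\delta\to v$ uniformly on $2B$, and $\nabla z_\delta\to\nabla z$ boundedly a.e. By Lemma \ref{lem:measure} and the inequality $\M u-\M v\le C(w+|\nabla w|)\,dx$ in $2B$,
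\[
c\Big(\int\eta|\nabla z|\Big)^2-C\le\int\frac{\eta^2}{w+\epsilon}\,d(\M u-\M v)\le C+C\int\eta|\nabla z| .
\]
Hence $\int_B|\nabla z|\le C$. Since $z=0$ on $\Omega_0$, Poincar\'e's inequality shows that the mean value $\bar z$ of $z$ over $B$ satisfies
\[
|\Omega_0\cap B|\,\bar z\le\int_B|z-\bar z|\le C .
\]
As $\epsilon\downarrow0$, the non-negative function $z$ increases to $+\infty$ on the open set $B\cap\{w>0\}$. This set must therefore be empty.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:model} and \ref{thm:main}]
Suppose that $\Omega_0$ contains a point $x_0\notin\Sigma_u\cap\Sigma_v$, and take $B$ and $Q$ as in Lemma \ref{lem:slopes}. Since $\partial v\subset\partial u$ on $\Omega_0$,
\[
0<|Q|\le\M u(\Omega_0\cap\overline B)\le C|\Omega_0\cap\overline B| .
\]
By Lemma \ref{lem:log}, $u\equiv v$.
\end{proof}

\begin{Remark}
The set $\Sigma_u\cap\Sigma_v$ cannot be removed from Theorem \ref{thm:model}. At an interior point of any segment on which a solution is affine, a different local solution touches it from below \cite[Theorem 1.1]{JT}. The ordering $u\ge v$ cannot be removed from Lemma \ref{lem:log} when $n\ge3$, since two distinct solutions of \eqref{eq:model} may then agree on an open set \cite{LW}.
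\end{Remark}

\section{The Strong Maximum Principle for Degenerate Equations}\label{sec:degenerate}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
Take $B$ and $Q$ as in Lemma \ref{lem:slopes}. For $\varphi=u$ or $v$, let $\varphi^*(p)=\max_{y\in\overline B}\,(p\cdot y-\varphi(y))$. For $x\in\overline B$, Legendre duality \cite[Theorem 23.5]{R} states that
\begin{equation}\label{eq:duality}
\varphi(x)+\varphi^*(p)=x\cdot p\iff x\in\partial\varphi^*(p),
\end{equation}
and both sides hold when $p\in\partial\varphi(x)$. Each $p\in Q$ is a common subgradient of $u$ and $v$ at a point of $\Omega_0\cap\overline B$. Hence $u^*=v^*$ on $Q$, and so $\partial u^*=\partial v^*$ in the interior of $Q$.

By Lemma \ref{lem:slopes} this interior contains $\partial v(x_0)$. As the graph of $\partial v$ over $\overline B$ is compact, it also contains $\partial v(x)$ for all $x$ near $x_0$. For such $x$ and $p\in\partial v(x)$ we have $x\in\partial v^*(p)=\partial u^*(p)$, and \eqref{eq:duality} gives
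\[
u(x)=x\cdot p-u^*(p)=x\cdot p-v^*(p)=v(x).
\]
Thus $u\equiv v$ near $x_0$. It follows that $\Omega_0\setminus(\Sigma_u\cap\Sigma_v)$ is both open and closed relative to $\Omega\setminus(\Sigma_u\cap\Sigma_v)$, which proves the last assertion.
\end{proof}

\begin{Remark}
For solutions of \eqref{eq:model}, the theorems of Caffarelli and Mooney imply that $\Omega\setminus\Sigma_u$ is connected and dense in $\Omega$, and hence so is $\Omega\setminus(\Sigma_u\cap\Sigma_v)$. If one quotes this fact, as is done in \cite{JT}, then Theorem \ref{thm:model} follows from Theorem \ref{thm:degenerate}. Its whole proof is then Lemma \ref{lem:slopes} and the two paragraphs above. Lemma \ref{lem:log} is what makes that quotation unnecessary.
\end{Remark}

\end{document}
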